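# Universal Sequences of Stabilising Transformations for the Detection of Unstable Periodic Orbits in Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The method of stabilising transformations detects unstable periodic orbits by iterating several transformed systems, each of which makes some of the orbits attracting. Pingel, Schmelcher, Diakonos and Biham found that three such systems suffice for generic saddles in the plane. We show that in $n$ dimensions at least $2^{n-1}+1$ are needed, even for orbits with a single unstable direction. This exponential growth disappears if the transformations are applied in turn along one trajectory. We classify all periodic sequences of transformations that stabilise every nondegenerate periodic orbit of every smooth $n$-dimensional map. The minimal length is exactly $n^2+1$, and a minimal sequence is given in closed form. If the residual is also required to decrease, the minimal length is exactly $n^2+n$, and we obtain a nonlinear estimate of the basins of attraction.

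## 1. Introduction

Dynamical averages in chaotic systems can be expanded over unstable periodic orbits (UPOs). Such expansions need complete sets of orbits, so a detection method should not be blind to orbits of any stability type.

The method of Schmelcher and Diakonos (SD) [1] multiplies the residual of the periodicity condition by a constant matrix and takes small steps along the resulting vector field. Each matrix makes some of the orbits attracting, and the search is repeated for every matrix of a list. The original list consists of the $2^n n!$ signed permutation matrices. Pingel, Schmelcher, Diakonos and Biham [2] classified their action for $n=2$ and reduced the list for chaotic planar maps to three matrices. They left the extension to higher dimensions for later work.

Subsequent research improved the integration scheme [3] and confronted the growth of the list with $n$. Crofts and Davidchack [4] state the completeness of the signed permutations as a conjecture, verified for $n\le2$. They obtain short lists from the stability matrices of orbits already found, without a guarantee that every orbit is covered. In adaptive control, complete lists are called spectrum unmixing sets, and finite ones exist in every dimension [5]. In these detection methods one matrix is kept fixed during each run.

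Alternating steps have been studied in other fields, and we borrow from them the idea of cancelling the first-order motion in order to use the second-order drift. Scheinker and Krstić [6] use oscillating inputs to deal with unknown control directions. Feiling, Belabbas and Ebenbauer [7] approximate the gradient of a scalar function by composing non-commuting maps. They realise a prescribed second-order coefficient matrix by a sequence with zero sum, using eigenvalue interlacing, and our Section 2.3.3 uses the same type of matrix equation. Closest to our setting, Shugart and Altschuler [8] show for min-max problems that pairs of opposite steps produce descent on the squared gradient. Their mechanism relies on the symmetry of the Hessian, which has no counterpart for general maps.

This paper has two aims. The first is to show that the three-matrix result of [2] has no extension of polynomial size as long as the matrices are used separately. The second, and main, aim is to solve the classification and minimality problems in every dimension when the matrices are used in turn. The outcome is one transformed system, made of $n^2+1$ SD steps, in which every nondegenerate periodic orbit becomes attracting for small step size. Its matrices depend neither on the map nor on the period. To our knowledge neither the classification nor the minimal lengths were known. All results are analytical.

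Section 2.1 fixes the notation and Section 2.2 proves the exponential bound. Section 2.3 contains the classification and the minimal sequences. Section 3 treats basins of attraction, planar maps and the limitations of the method. Section 4 gives a summary.

## 2. Theory of the Simultaneous Stabilisation of Fixed Points

### 2.1 Brief Review of the Method and Definitions

Let $f$ be a $C^2$ map of $\mathbb R^n$, with $n\ge2$. The fixed points (FPs) of its $p$th iterate are the zeros of the residual $F(x)=f^{(p)}(x)-x$. At a FP $x_f$ we put $B=DF(x_f)$, so that the multipliers of the orbit are the eigenvalues of $\mathbf 1+B$. The FP is *nondegenerate* if $B$ is invertible.

The SD step with a constant real matrix $C$ and step size $\lambda>0$ is

$$S_C(x)=x+\lambda\,C F(x). \tag{1}$$

A *sequence* of length $L$ is a tuple $w=(C_1,\dots,C_L)$ of real $n\times n$ matrices that do not depend on $\lambda$. It defines the transformed system $S_w=S_{C_L}\circ\dots\circ S_{C_1}$. Every FP of $f^{(p)}$ is a FP of $S_w$, with stability matrix

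$$M=(\mathbf 1+\lambda C_LB)\cdots(\mathbf 1+\lambda C_1B)=\mathbf 1+\lambda\,\Sigma B+\lambda^2\,\Phi(B)B+O(\lambda^3), \tag{2}$$

where

$$\Sigma=\sum_j C_j,\qquad \Phi(B)=\sum_{j>k}C_jBC_k .$$

We say that $w$ *stabilises* $B$ if all eigenvalues of $M$ lie inside the unit circle for all sufficiently small $\lambda>0$. For $L=1$ this is the usual SD condition that all eigenvalues of $C_1B$ have negative real part. A sequence is *universal* if it stabilises every invertible $B$.

By a *saddle* we mean a FP with one multiplier outside the unit circle and $n-1$ inside. Let $\mathcal D$ be the open set of matrices with one positive eigenvalue and $n-1$ eigenvalues of negative real part. If $B\in\mathcal D$, then $cB$ belongs to a saddle for small $c>0$. Replacing $B$ by $cB$ only rescales $\lambda$. Hence a sequence that stabilises all saddles stabilises all of $\mathcal D$.

### 2.2 The Number of Separately Used Transformations

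**Theorem 1.** *Let $\mathcal S$ be a finite set of real $n\times n$ matrices. Suppose that each member of a dense set of saddle matrices $B$ is stabilised by a single matrix of $\mathcal S$. Then $|\mathcal S|\ge 2^{n-1}+1$.*

For $n=2$ this shows that the three-element sets of [2] remain minimal when arbitrary real matrices are allowed.

We use the scaling argument of Fisher and Fuller [9]. Let $K$ be real with nonzero leading principal minors $\Delta_1,\dots,\Delta_n$, and put $\Delta_0=1$. For $s\in\{\pm1\}^n$ let
$$D_s=\mathrm{diag}(s_1,s_2\varepsilon,\dots,s_n\varepsilon^{n-1}).$$
For small $\varepsilon>0$ the eigenvalues of $KD_s$ are real, and they are

$$\mu_k=\varepsilon^{k-1}\left(s_k\Delta_k/\Delta_{k-1}+o(1)\right),\qquad k=1,\dots,n. \tag{3}$$

Indeed, the principal minors of order $j$ of $KD_s$ sum to $\varepsilon^{j(j-1)/2}(s_1\cdots s_j\Delta_j+O(\varepsilon))$. Substitute $\mu=\varepsilon^{k-1}\nu$ in the characteristic polynomial and divide by the lowest power of $\varepsilon$. The limit is $\pm\nu^{n-k}(\Delta_{k-1}\nu-s_k\Delta_k)$, and its simple nonzero real root persists for small $\varepsilon$.

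*Proof of Theorem 1.* Singular matrices stabilise nothing, so we discard them. Let $K_t$ have first row $(t_1,\dots,t_{n-1},1)$, ones on the subdiagonal and zeros elsewhere. Its leading minors are $(-1)^{k+1}t_k$, with $t_n=1$.

We first choose an invertible $X=(x_1,\dots,x_n)$ such that all leading minors of $K_0X^{-1}CX$ are nonzero for every non-scalar $C\in\mathcal S$. For order $n$ this is automatic. For $k<n$, the minor is that of $X^{-1}CX$ with rows $n,1,\dots,k-1$ and columns $1,\dots,k$. It is nonzero exactly when

$$C\,\mathrm{span}(x_1,\dots,x_k)\cap\mathrm{span}(x_k,\dots,x_{n-1})=\{0\}. \tag{4}$$

Since $C$ is not scalar, some $k$-dimensional subspace $U$ has $CU\ne U$. Take a basis $x_1,\dots,x_k$ of $U$ with $x_k\notin CU$, and take the remaining vectors generic. Then (4) holds. Each of the finitely many minors is therefore a nonzero rational function of $X$, and a generic $X$ makes all of them nonzero. Their signs do not change when $K_0$ is replaced by $K_t$ with $t$ small.

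For each of the $2^{n-1}$ sign vectors with $s_1\cdots s_n=1$, put
$$B_s=XD_sK_tX^{-1},$$
which is similar to $K_tD_s$. Choose small nonzero $t_1,\dots,t_{n-1}$ successively, with signs depending on $s$, so that the first $n-1$ eigenvalues (3) are negative. Then take $\varepsilon$ small. Since $\det B_s$ has sign $(-1)^{n-1}$, the last eigenvalue is positive, and $B_s\in\mathcal D$.

For non-scalar $C\in\mathcal S$, the matrix $CB_s$ is similar to $(K_tX^{-1}CX)D_s$. By (3) its eigenvalues have signs $s_k\eta_k(C)$, where $\eta_k(C)=\pm1$ does not depend on $s$. So $CB_s$ has a positive eigenvalue for all but at most one $s$. An exception requires $\det C<0$. For scalar $C$ there is always a positive eigenvalue.

Having an eigenvalue with positive real part is an open condition. If fewer than $2^{n-1}$ members of $\mathcal S$ have negative determinant, an open set of saddles is therefore missed. Finally, the saddles with a multiplier below $-1$ form an open set on which $\det B$ has sign $(-1)^n$. They require a further matrix, with $\det C>0$. ∎

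### 2.3 Sequences of Stabilising Transformations

#### 2.3.1 Classification Scheme

Let $c_j\in\mathbb R^n\otimes\mathbb R^n$ be the vector with entries $(C_j)_{ab}$, and define the $n^2\times n^2$ matrix

$$G=-\sum_{j>k}c_jc_k^T .$$

Then $\Phi(B)_{ad}=-\sum_{b,c}G_{(ab),(cd)}B_{bc}$, so for real $n\times n$ matrices $P,Q$

$$G=P\otimes Q\quad\Longleftrightarrow\quad \Phi(B)=-PB^TQ\ \text{ for all }B. \tag{5}$$

If $\Sigma=0$, expanding $(\sum_j c_j)(\sum_k c_k)^T=0$ gives

$$G+G^T=\sum_jc_jc_j^T. \tag{6}$$

The next theorem says that a universal sequence must generate the transpose of $B$ at second order. Terms of higher order cannot take its place.

**Theorem 2.** *For $n\ge2$ the following are equivalent.*

*(a) The sequence $w$ is universal.*

*(b) $\Sigma=0$ and $G=P\otimes Q$ with invertible real matrices $P,Q$.*

*For $n\ge3$ they are also equivalent to:*

*(c) The sequence $w$ stabilises every saddle.*

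*Proof that (b) implies (a).* Since $G$ is invertible, the $c_j$ span $\mathbb R^{n^2}$. By (6), $\mathrm{Re}\,z^*Gz>0$ for every complex $z\neq0$. We now apply the usual numerical range argument for the eigenvalues of a product [10].

Let $B$ be invertible and let $PB^TQBv=\mu v$ with $v\ne0$. Put $u=P^{-1}v$ and $y=Bv$. Multiplying $B^TQy=\mu u$ by $v^*$ gives $y^*Qy=\mu\,\overline{u^*Pu}$. Hence

$$\mu\,|u^*Pu|^2=(u^*Pu)(y^*Qy)=(u\otimes y)^*G\,(u\otimes y),$$

and $\mathrm{Re}\,\mu>0$. By (2) and (5) the eigenvalues of $M$ are $1-\lambda^2(\mu+o(1))$. They lie inside the unit circle for small $\lambda$. ∎

Clearly (a) implies (c). It remains to derive (b) from (a), and from (c) when $n\ge3$.

*Proof of necessity.* Let $\mathcal A$ be the set of matrices stabilised by $w$.

**Step 1.** *The closure $\overline{\mathcal A}$ contains every matrix of rank one, and at least one of $\pm B$ for every $B$ of rank two.*

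Under (a) this is obvious. Under (c), $\mathcal A$ contains $\mathcal D$. Shifting the diagonal blocks of a real Schur form shows that $\overline{\mathcal D}$ contains every matrix with one real eigenvalue $\ge0$ and the other $n-1$ in the closed left half-plane. This includes all matrices of rank one. A matrix of rank two has spectrum $(\mu_1,\mu_2,0,\dots,0)$, with at least one zero because $n\ge3$. If $\mu_1\mu_2<0$, it is of the required form. Otherwise one of $\pm B$ has its whole spectrum in the closed left half-plane, and a zero serves as the distinguished eigenvalue.

**Step 2.** *The $C_j$ have no common right null vector and no common left null vector.*

Take an invertible $B\in\mathcal A$. If $C_jx=0$ for all $j$, then $MB^{-1}x=B^{-1}x$. If $y^TC_j=0$ for all $j$, then $y^TM=y^T$. For nonzero $x$ or $y$, either equation gives $M$ the eigenvalue $1$.

**Step 3.** *We have $\Sigma=0$, and*

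$$\text{the eigenvalues of }\Phi(B)B\text{ have real part}\le0\ \text{ whenever }\operatorname{rank}B\le2. \tag{7}$$

For $B\in\mathcal A$ and small $\lambda$, the eigenvalues of $M-\mathbf 1$ have negative real part. Dividing by $\lambda$ and letting $\lambda\to0$ gives $\mathrm{tr}(\Sigma B)\le0$. By Step 1 this extends to $B=\pm xy^T$, so $\Sigma=0$. Now $(M-\mathbf 1)/\lambda^2\to\Phi(B)B$. The spectrum of this limit lies in the closed left half-plane for $B\in\mathcal A$, and hence for $B\in\overline{\mathcal A}$. Since $\Phi(B)B$ is even in $B$, Step 1 gives (7).

**Step 4.** *The matrix $R(x,y)=\Phi(xy^T)$ has rank at most one.*

Because $\Sigma=0$,

$$q(x,y):=y^TR(x,y)\,x=-\tfrac12\sum_j(y^TC_jx)^2. \tag{8}$$

Together with Step 2 this gives

$$q(x,\cdot)\not\equiv0\ \text{ for }x\ne0,\qquad q(\cdot,y)\not\equiv0\ \text{ for }y\ne0. \tag{9}$$

For arbitrary $x',y'$ put $X=(x,x')$, $Y=(y,y')$ and $B_t=xy^T+t\,x'y'^T$. The nonzero eigenvalues of $\Phi(B_t)B_t$ are those of the real $2\times2$ matrix $Y^T\Phi(B_t)X\,\mathrm{diag}(1,t)$. By (7) its determinant is nonnegative:

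$$t\,\det\!\left(Y^T\Phi(B_t)X\right)\ge0\qquad\text{for all real }t .$$

Letting $t\to0$ from both sides gives $\det(Y^TRX)=0$. As $x'$ and $y'$ are arbitrary, this says
$$q\,R=(Rx)(y^TR).$$
So $R$ has rank one on the dense set where $q\ne0$, and all its $2\times2$ minors vanish identically.

**Step 5.** *Either $\Phi(B)=-PB^TQ$ or $\Phi(B)=-PBQ$, with $P$ and $Q$ invertible.*

This is a version of the classical description of rank-one preservers [11], and we include a short proof. Divide a nonzero column of the polynomial matrix $R$ by the greatest common divisor of its entries, and call the result $\alpha(x,y)$. Every column is a rational multiple of $\alpha$. The factor is a polynomial, because the entries of $\alpha$ have no common divisor. Thus $R=\alpha\beta^T$ with polynomial vectors $\alpha,\beta$.

The nonzero entries of $R$ have bidegree $(1,1)$ in $(x,y)$, and factors of bihomogeneous polynomials are bihomogeneous. So $\alpha$ and $\beta$ are bihomogeneous, with bidegrees adding up to $(1,1)$. We have $q=(y^T\alpha)(\beta^Tx)$. A constant $\alpha$ would contradict (9) for $y\perp\alpha$, and a constant $\beta$ would do so for $x\perp\beta$. One factor is therefore linear in $x$ and the other is linear in $y$. This leaves two possibilities:

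$$R=-Pyx^TQ,\quad q=-(y^TPy)(x^TQx),$$

or

$$R=-Pxy^TQ,\quad q=-(y^TPx)(y^TQx).$$

In both cases a null vector of $P$ or $Q$ would contradict (9). Linearity of $\Phi$ gives the claim.

**Step 6.** *The second case is impossible.*

In that case (8) gives $(y^TPx)(y^TQx)\ge0$ for all $x,y$. So $Qx$ is a positive multiple of $Px$ for each $x\ne0$. Every vector is then an eigenvector of $P^{-1}Q$, and $Q=\gamma P$ with $\gamma>0$. Hence $\Phi(B)B=-\gamma(PB)^2$. For the rank-two matrix $B=P^{-1}(e_1e_2^T-e_2e_1^T)$ this has the eigenvalue $\gamma>0$, contrary to (7).

The first case holds, and by (5) it is statement (b). ∎

#### 2.3.2 Descending Sequences and Examples

Near a FP the residual is $Bx$ to first order, where $x$ is the displacement. We call $w$ *descending* if, for every invertible $B$ and all sufficiently small $\lambda$,
$$|BMx|<|Bx|\qquad\text{for all }x\ne0,$$
in the Euclidean norm.

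**Corollary.** *A sequence is descending if and only if $\Sigma=0$ and $G=P\otimes\mathbf 1$ with $P$ invertible. In that case $P+P^T$ is positive definite.*

*Proof.* A descending sequence is universal, so Theorem 2 gives

$$BMB^{-1}=\mathbf 1-\lambda^2BPB^TQ+O(\lambda^3). \tag{10}$$

Descent requires $(B^Tz)^TP\,(B^TQz)\ge0$ for all real $z$ and all invertible $B$, and by continuity for all $B$. If $z$ and $Qz$ were linearly independent, the vectors $B^Tz$ and $B^TQz$ could be prescribed freely and the inequality would fail. So $Q$ is scalar and can be absorbed in $P$.

Conversely, if $\Sigma=0$ and $G=P\otimes\mathbf 1$ is invertible, then $P+P^T$ is positive definite by (6). The matrix (10) then has norm less than one for small $\lambda$. ∎

We say that $w$ is a *steepest descent* sequence if $\Sigma=0$ and $G=\gamma\mathbf 1$ with $\gamma>0$. The name is explained by Eqn. (17) below.

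Examples are easily built from blocks. When blocks with zero sum are concatenated, their matrices $G$ add. The block $(C,-C)$ contributes $cc^T$.

* **Elementary matrices.** The $n^2$ blocks $(e_ae_b^T,-e_ae_b^T)$ give $G=\mathbf 1$. This is a steepest descent sequence of length $2n^2$.

* **Simplex blocks.** Put $v_a=e_a$ for $a\le n$ and $v_{n+1}=-(e_1+\dots+e_n)$. Concatenate the blocks
$$(v_1e_b^T,\dots,v_{n+1}e_b^T),\qquad b=1,\dots,n. \tag{11}$$
Then $G=P\otimes\mathbf 1$, where $P=-\sum_{j>k}v_jv_k^T$ has ones on and above the diagonal and zeros below. This is a descending sequence of length $n^2+n$.

* **The original SD matrices.** Let $h$ be the least power of two with $h\ge n$. Let $(s_{ra})$ consist of $n$ columns of a Hadamard matrix of order $h$, so that $\sum_rs_{ra}s_{ra'}=h\delta_{aa'}$. Define $nh$ signed permutation matrices by $(C^{(r,l)})_{ab}=s_{ra}\delta_{b,a+l}$, with $l$ and $a+l$ taken modulo $n$. Then
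$$\sum_{r,l}C^{(r,l)}_{ab}C^{(r,l)}_{a'b'}=h\,\delta_{aa'}\delta_{bb'},$$
so the blocks $(C^{(r,l)},-C^{(r,l)})$ give $G=h\mathbf 1$. Thus $2nh<4n^2$ of the $2^nn!$ SD matrices form a universal sequence. For $n=2$ each of the eight matrices of [2] occurs once.

#### 2.3.3 The Minimal Sequences

**Theorem 3.** *For every $n\ge2$ the minimal lengths are as follows.*

| Class of sequences | Form of $G$ | Minimal length |
|---|---|---|
| universal | $P\otimes Q$ | $n^2+1$ |
| descending | $P\otimes\mathbf 1$ | $n^2+n$ |
| steepest descent | $\gamma\mathbf 1$ | $2n^2$ |

*For $n\ge3$, the minimal length of a sequence that stabilises all saddles is also $n^2+1$.*

*Proof.* Let $Z$ be the $L\times n^2$ matrix with rows $c_j^T$. Let $N$ be the $L\times L$ matrix with $N_{jk}=-1$ for $j>k$ and zeros elsewhere. Let $H\subset\mathbb C^L$ be the space of vectors with zero sum, and $\Pi$ the orthogonal projection onto it. The condition $\Sigma=0$ says that the columns of $Z$ lie in $H$, and then

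$$G=Z^TNZ,\qquad G+G^T=Z^TZ. \tag{12}$$

**The spectrum of $\Pi N$ on $H$.** Write $I_d=\{-\frac{d-1}2,-\frac{d-3}2,\dots,\frac{d-1}2\}$ and $\theta_m=\pi m/L$. For $m\in I_{L-1}$, the numbers $\zeta_m=-e^{-2i\theta_m}$ are the $L$th roots of unity other than $1$. The vectors
$$\psi_m=L^{-1/2}\,(\zeta_m^{\,j})_{j=1}^L$$
therefore form an orthonormal basis of $H$, with $\overline{\psi_m}=\psi_{-m}$. Summing a geometric series gives $(N\psi_m)_j=L^{-1/2}(\zeta_m^{\,j}-\zeta_m)/(1-\zeta_m)$. The projection removes the constant term, so

$$\Pi N\psi_m=\frac{e^{i\theta_m}}{2\cos\theta_m}\,\psi_m=\tfrac12(1+i\tan\theta_m)\,\psi_m . \tag{13}$$

Since $|\theta_m|<\pi/2$, these $L-1$ eigenvalues are distinct.

**Lower bounds.** For a universal sequence $G$ is invertible, so $Z$ has rank $n^2$. Let $\mathcal E$ be a complex eigenspace of $(G+G^T)^{-1}G$, with eigenvalue $\tau$ and dimension $d$. By (12),
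$$Z^T(\Pi N-\tau)Zz=0\qquad\text{for }z\in\mathcal E.$$
Thus $\Pi N-\tau$ maps the $d$-dimensional space $Z\mathcal E\subset H$ into $H\cap\ker Z^T$, which has dimension $L-1-n^2$. By (13) its kernel on $H$ has dimension at most one. Therefore

$$L\ge n^2+d. \tag{14}$$

There is always an eigenspace with $d\ge1$. If $G=P\otimes\mathbf 1$, take an eigenvector $u$ of $(P+P^T)^{-1}P$. Then $u\otimes\mathbb C^n$ lies in an eigenspace, so $d\ge n$. If $G=\gamma\mathbf 1$, then $d=n^2$. This proves the three lower bounds. The second and third are attained by the examples of Section 2.3.2.

**A universal sequence of length $L=n^2+1$.** The construction rests on the fact that the phases in (13) are equally spaced, so that they split into sums of two sets of $n$ phases. Precisely, as $a$ and $b$ run through $I_n$, the number $a+nb$ runs exactly once through $I_{n^2}=I_{L-1}$.

Label the standard basis of $\mathbb R^n$ by $I_n$ and put
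$$u_a=\tfrac1{\sqrt2}\left(e^{i\pi/4}e_a+e^{-i\pi/4}e_{-a}\right).$$
These vectors form an orthonormal basis of $\mathbb C^n$, with $\overline{u_a}=u_{-a}$. Define

$$Z=\sum_{a,b\in I_n}\sqrt{2\cos\theta_{a+nb}}\;\psi_{a+nb}\,(u_a\otimes u_b)^* . \tag{15}$$

The terms $(a,b)$ and $(-a,-b)$ are complex conjugates, so $Z$ is real. Its columns lie in $H$, so $\Sigma=0$. By (13),

$$G=Z^*NZ=\sum_{a,b}e^{i\theta_{a+nb}}\,(u_au_a^*)\otimes(u_bu_b^*)=P\otimes Q,$$

where

$$P=\sum_ae^{i\pi a/L}u_au_a^*,\qquad Q=\sum_be^{i\pi nb/L}u_bu_b^*$$

are real orthogonal matrices. By Theorem 2 the sequence is universal. The statement about saddles follows from the equivalence of (a) and (c). ∎

Reading off the rows of (15) gives the minimal sequence in closed form. With $r_m=\sqrt{(2/L)\cos(\pi m/L)}$,

$$(C_j)_{ab}=(-1)^j\left[r_{a-nb}\cos\frac{2\pi j(a-nb)}{L}-r_{a+nb}\sin\frac{2\pi j(a+nb)}{L}\right], \tag{16}$$

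for $a,b\in I_n$ and $j=1,\dots,L=n^2+1$.

A longer sequence cannot manage with fewer distinct matrices. The distinct members of a universal sequence span $\mathbb R^{n\times n}$, and $\Sigma=0$ makes them linearly dependent. There are thus at least $n^2+1$ of them.

For $n=20$, Theorem 1 requires at least $524\,289$ separate transformations for the saddles alone. The sequence (16) has $401$ members and covers every nondegenerate stability type.

## 3. Applications

### 3.1 Finding the Fixed Points

A compact region in which all FPs of $f^{(p)}$ are nondegenerate contains only finitely many of them. For a universal sequence, one sufficiently small $\lambda$ therefore makes all of them attracting at once. We now describe the dynamics outside their linear neighbourhoods.

Put $x_0=x$ and $x_j=S_{C_j}(x_{j-1})$, and let $F$ and $DF$ denote values at $x$. Uniformly for $x$ in a compact set, induction on $j$ gives
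$$x_j-x=\lambda\sum_{k\le j}C_kF+O(\lambda^2|F|).$$
Hence $F(x_{j-1})=F+\lambda\,DF\sum_{k<j}C_kF+O(\lambda^2|F|)$. Summing the $L$ steps and using Theorem 2, we obtain

$$S_w(x)=x-\lambda^2P\,DF^TQ\,F+O(\lambda^3|F|). \tag{17}$$

For a descending sequence the leading displacement is $-\lambda^2Pg$, where $g=DF^TF$ is the gradient of $\frac12|F|^2$. The iteration follows this direction without evaluating or storing a derivative.

**Theorem 4.** *Let $w$ be descending, and let $\kappa>0$ be the smallest eigenvalue of $(P+P^T)/2$. Let $\Omega$ be a compact connected component of a set $\{|F|\le r\}$. Suppose that $\Omega$ contains a nondegenerate FP $x_f$ and no other zero of $g$. Then*
$$\sigma=\inf_{\Omega\setminus\{x_f\}}|g|/|F|>0 .$$
*For all sufficiently small $\lambda$ we have $S_w(\Omega)\subset\Omega$ and*

$$|F(S_w(x))|^2\le(1-\kappa\sigma^2\lambda^2)\,|F(x)|^2\qquad(x\in\Omega). \tag{18}$$

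*Every starting point in $\Omega$ converges to $x_f$.*

*Proof.* Near $x_f$ the ratio $|g|/|F|$ is bounded below because $DF$ is invertible. On the rest of $\Omega$ it is bounded below by compactness. By (17) and Taylor's formula,

$$|F(S_w(x))|^2=|F|^2-2\lambda^2g^TPg+O(\lambda^3|F|^2)$$

uniformly on $\Omega$. Since $g^TPg\ge\kappa\sigma^2|F|^2$, inequality (18) holds for all $\lambda$ up to some $\lambda_0>0$.

As the step size varies from $0$ to $\lambda$, the point $S_w(x)$ traces a continuous path starting at $x$. By (18) this path stays in $\{|F|\le r\}$, and hence in the component $\Omega$. Iterating (18) shows that the residual tends to zero. The only zero of $F$ in the compact set $\Omega$ is $x_f$, so the iterates converge to it. ∎

Every nondegenerate FP satisfies the hypothesis for small $r>0$, but the theorem does not require $r$ to be small. For the sequence (11) one has $\kappa=\frac12$.

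### 3.2 Planar Maps and Stability Ordering

The restriction $n\ge3$ in Theorem 2(c) is necessary, because planar saddles have real multipliers $\rho_u,\rho_s$. The sequence $(\mathbf 1,-\mathbf 1)$, which is $(\mathbf C_{0+},\mathbf C_{2+})$ in the notation of [2], has $M=\mathbf 1-\lambda^2B^2$. This is the pairing of opposite steps used in [8]. The eigenvalues of $M$ lie inside the unit circle exactly when

$$\lambda<\frac{\sqrt2}{\max(|\rho_u-1|,\,|\rho_s-1|)} . \tag{19}$$

One run with two matrices thus covers every planar saddle. This is minimal, since a single matrix cannot handle both signs of $\det B$.

The pair also covers the borderline saddles that the three-element sets leave out. For example, the matrix $B=\frac12\begin{pmatrix}0&1\\1&0\end{pmatrix}$ belongs to a saddle with multipliers $\frac32$ and $\frac12$. No member of the set $\{\mathbf 1,\pm\mathrm{diag}(-1,1)\}$ of [2] stabilises it, because the two reflections give purely imaginary eigenvalues.

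The Hénon and Ikeda maps studied in [2] contract area, so all their hyperbolic UPOs are saddles and (19) applies. For $|\rho_u|\ge3$ the threshold is $\sqrt2/|\rho_u-1|$, which is the same at all points of the cycle. As $\lambda$ is lowered, two such orbits of the same period become stable in the order of their Lyapunov exponents whenever their values of $|\rho_u|$ differ by more than $2$. In [2] a strict relation between threshold and multiplier is available only for the matrix $\mathbf C_{0+}$.

### 3.3 Limitations

* **Additional fixed points.** Unlike a single invertible SD step, $S_w$ can have FPs with $F\ne0$, and these may attract. By (17), in a compact region they occur only where the smallest singular value of $DF$ is $O(\lambda)$. They are recognised by evaluating $F$. As with the original method, finding all orbits still requires a starting point in each basin.

* **Speed.** The contraction is of second order in $\lambda$. For a steepest descent sequence the leading decay rates are proportional to the squared singular values of $B$. Strongly unstable orbits are therefore approached slowly, and a final Newton-type stage as in [3] is natural. Our results concern coverage and the number of transformations, and we make no claim about running time.

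* **Discrete steps are essential.** If the steps (1) are replaced by the exact flows of $\dot x=C_jF(x)$ over time $\lambda$, the stability matrix has determinant $\exp(\lambda\,\mathrm{tr}\,\Sigma B)$. This is at least $1$ for one of $\pm B$, so no sequence of flows is universal.

* **Scope of the bounds.** Theorem 3 concerns one periodic sequence of constant matrices with a common small step size. It does not restrict algorithms with memory, matrices that depend on $x$ or $\lambda$, or collections of several sequences.

## 4. Summary

We have studied in arbitrary dimension the classification and minimality questions that [2] treated in the plane. Used separately, stabilising transformations must number at least $2^{n-1}+1$, even for orbits with one unstable direction. Used in turn, they stabilise all nondegenerate periodic orbits precisely when they sum to zero and their second-order coefficient is $\Phi(B)=-PB^TQ$ with $P$ and $Q$ invertible.

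This classification determines the minimal lengths exactly. They are $n^2+1$ for universal stabilisation, $n^2+n$ for descent of the residual and $2n^2$ for steepest descent. Explicit sequences attain all three, and fewer than $4n^2$ of the original signed permutation matrices are enough. The performance of these sequences on specific high-dimensional maps remains to be tested.

## References

[1] P. Schmelcher and F. K. Diakonos, Phys. Rev. Lett. **78**, 4733 (1997); Phys. Rev. E **57**, 2739 (1998).

[2] D. Pingel, P. Schmelcher, F. K. Diakonos and O. Biham, Phys. Rev. E **62**, 2119 (2000), arXiv:nlin/0006011.

[3] R. L. Davidchack and Y.-C. Lai, Phys. Rev. E **60**, 6172 (1999).

[4] J. J. Crofts and R. L. Davidchack, SIAM J. Sci. Comput. **28**, 1275 (2006), arXiv:nlin/0502013; see also arXiv:0811.0760.

[5] B. Mårtensson, *The unmixing problem*, IMA J. Math. Control Inform. **8**, 367 (1991).

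[6] A. Scheinker and M. Krstić, IEEE Trans. Automat. Control **58**, 1107 (2013).

[7] J. Feiling, M.-A. Belabbas and C. Ebenbauer, *Gradient approximation and multi-variable derivative-free optimization based on non-commutative maps*, arXiv:2006.00801.

[8] H. Shugart and J. M. Altschuler, *Negative stepsizes make gradient-descent-ascent converge*, arXiv:2505.01423.

[9] M. E. Fisher and A. T. Fuller, Proc. Cambridge Philos. Soc. **54**, 417 (1958); C. S. Ballantine, Proc. Amer. Math. Soc. **25**, 728 (1970).

[10] D. Wang, W. Chen, S. Z. Khong and L. Qiu, *On the phases of a complex matrix*, Linear Algebra Appl. **593**, 152 (2020).

[11] M. Marcus and B. N. Moyls, Pacific J. Math. **9**, 1215 (1959); R. Westwick, Pacific J. Math. **23**, 613 (1967).
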